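\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\newtheorem{definition}[thm]{Definition}

\renewcommand{\Pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathrm{Bin}}
\DeclareMathOperator{\tr}{tr}

\title{Hamilton cycles in digraphs perturbed by a random permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every $d\ge 2$, adding a uniformly random permutation to a $d$-regular digraph creates a directed Hamilton cycle with high probability. This settles the directed form of a conjecture of Dragani\'c and Keevash. More generally, we give an asymptotic formula for the probability of Hamiltonicity whenever the digraph has small maximum degree and its average degree is not too close to $1$. For arbitrary digraphs, we show that the minimum semidegree threshold is $(1+o(1))\sqrt{n\log n/2}$.
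\end{abstract}

\section{Introduction}

A digraph is \emph{Hamiltonian} if it has a \emph{Hamilton cycle}, that is, a directed cycle through all of its vertices. The classical sufficient condition is due to Ghouila-Houri \cite{GH}: it is enough that the \emph{minimum semidegree} $\delta^0(D)$, the smallest of all in- and out-degrees, is at least half the number of vertices. Results on digraphs usually contain their undirected versions, since an edge can be replaced by two opposite arcs. They also tend to need different proofs, since a segment of a directed path cannot be reversed.

Random digraphs are Hamiltonian at far lower densities. In the binomial model the threshold is $(1+o(1))\frac{\log n}{n}$ \cite{F88}, and Cooper, Frieze and Molloy \cite{CFM} proved that a random $d$-regular digraph is Hamiltonian w.h.p.\footnote{That is, with probability $1-o(1)$ as the number $n$ of vertices grows.} for fixed $d\ge3$. Let us view a permutation $F$ as the digraph with arcs $(v,F(v))$. Frieze \cite{F01} showed that the union of three independent random permutations is Hamiltonian w.h.p., while Cooper \cite{Cooper} showed that the union of two is w.h.p.\ not.

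Between these two settings lies the model of \emph{randomly perturbed} digraphs. Bohman, Frieze and Martin \cite{BFM} proved that linearly many random arcs make any digraph of linear minimum semidegree Hamiltonian w.h.p. This has been extended in several directions (e.g.\ \cite{ABKPT,CLMWZ,KKS,KS}), again for dense digraphs.

For undirected graphs, much less density is needed if the perturbation is a uniformly random $2$-factor, a model first studied by Espuny D\'iaz and Gir\~ao \cite{EG}. Dragani\'c and Keevash \cite{DK} showed that the minimum degree threshold in this model is $(1+o(1))\sqrt{n\log n/2}$. They conjectured \cite[Conjecture 6.2]{DK} that for regular graphs any positive degree suffices, and Henderson, Longbrake, Mao and Morawski \cite{HLMM} proved this. To our knowledge, no directed counterpart of either theorem was known. The directed form of the conjecture asks whether two of the three permutations in Frieze's theorem may be chosen by an adversary.

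\begin{question}\label{q:main}
Does every $d$-regular digraph with $d\ge2$ become Hamiltonian w.h.p.\ when a uniformly random permutation is added to it?
\end{question}

Cooper's theorem shows, by averaging, that $d=1$ has to be excluded. Our first result answers the question.

\begin{thm}\label{thm:regular}
Let $d=d(n)\ge2$, let $D$ be a $d$-regular digraph on $n$ vertices, and let $F$ be a uniformly random permutation of $V(D)$. Then w.h.p.\ $D\cup F$ is Hamiltonian.
\end{thm}

In fact, the transition takes place at average degree $1$, and we can compute the probability of Hamiltonicity without assuming regularity or any minimum degree. Let $\theta^+$ be the survival probability of the Galton--Watson process whose offspring distribution is the out-degree of a uniformly random vertex of $D$. Define $\theta^-$ in the same way from the in-degrees. Thus, with the convention $0^0=1$, the number $\theta^\pm$ is the largest solution in $[0,1]$ of
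\begin{equation}\label{eq:theta}
1-\theta^\pm=\frac1n\sum_{v}(1-\theta^\pm)^{d^\pm(v)}.
\end{equation}
Pairs of opposite arcs give rise to a correction term
\[
\kappa=\frac{\theta^+\theta^-}{n}\sum_{v}\ \sum_{w\in N^+(v)\cap N^-(v)}(1-\theta^+)^{d^+(v)-1}(1-\theta^-)^{d^-(v)-1},
\]
which vanishes when $D$ is an oriented graph.

\begin{thm}\label{thm:formula}
Let $D$ be a digraph on $n$ vertices with all in- and out-degrees at most $n^{0.001}$ and with $|e(D)-n|\ge n^{0.999}$. Let $F$ be a uniformly random permutation of $V(D)$. Then, uniformly in $D$,
\[
\Pr{D\cup F\text{ is Hamiltonian}}=\theta^+\theta^-e^{-\kappa}+o(1).
\]
\end{thm}

For example, if $D$ consists of a $3$-regular oriented graph on $n/2$ vertices and $n/2$ isolated vertices, then the probability tends to $(7-3\sqrt5)/2$. For a bounded degree oriented graph with $\delta^0(D)\ge1$, already $n+n^{0.999}$ arcs make it tend to $1$. By Cooper's theorem, $n$ arcs do not.

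Our last result places no restriction on the maximum degree.

\begin{thm}\label{thm:semidegree}
Fix $\eps>0$. Let $D$ be a digraph on $n$ vertices with $\delta^0(D)\ge(1+\eps)\sqrt{n\log n/2}$, and let $F$ be a uniformly random permutation of $V(D)$. Then w.h.p.\ $D\cup F$ is Hamiltonian.
\end{thm}

This is false with $1-\eps$ in place of $1+\eps$. To see this, double the edges of the complete bipartite graph from \cite[Theorem 1.2]{DK}; as noted there, that result also holds for random permutations. Our proofs of Theorems \ref{thm:regular} and \ref{thm:semidegree} work for a fixed cycle type of $F$, and so they also imply the two undirected theorems mentioned above.

We follow the two-phase scheme of Cooper and Frieze \cite{CF}, in which short cycles are removed first and long cycles are joined afterwards. As in \cite{DK,HLMM}, we fix the cycle type and expose a random bijection gradually. Removing short cycles by growing two search trees in this bijection is the approach of \cite{HLMM}. The new ingredient is a search which reveals arcs of $F$ without revealing where they lie on its cycles. It allows us to replace the second moment calculation of \cite{CF,HLMM} by independent trials, and so to work down to the critical point.

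The rest of this section contains an outline of the argument and our notation, and Section \ref{sec:prelim} gathers some tools. Sections \ref{sec:phase1} and \ref{sec:phase2} carry out the two phases and prove Theorems \ref{thm:regular} and \ref{thm:formula}. Theorem \ref{thm:semidegree} is proved in Section \ref{sec:semidegree}.

\subsection{Proof Overview}\label{sec:overview}

We fix a permutation $\sigma$ of a set $P$ of $n$ \emph{positions} and take a uniformly random bijection $\varphi:V(D)\to P$. Then $F=\varphi^{-1}\sigma\varphi$ is uniform among the permutations with the cycle type of $\sigma$, and $D\cup F$ is isomorphic to $\varphi(D)\cup\sigma$. Define an auxiliary digraph $\Gamma$ on $P$ by
\[
p\to q\text{ in }\Gamma\quad\Longleftrightarrow\quad\big(\varphi^{-1}(p),\varphi^{-1}(\sigma(q))\big)\in E(D).
\]
For every permutation $\tau$ of $P$, the definition gives
\begin{equation}\label{eq:switch}
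\sigma\tau\subseteq\varphi(D)\cup\sigma\quad\Longleftrightarrow\quad p\to\tau(p)\text{ in }\Gamma\text{ whenever }\tau(p)\ne p.
\end{equation}
So we are looking for disjoint cycles of $\Gamma$ whose product $\tau$ makes $\sigma\tau$ an $n$-cycle.

Seen from a typical position, $\Gamma$ looks like one Galton--Watson tree in the forward direction and another in the backward direction. If both trees survive, then they meet once they have slightly more than $\sqrt n$ leaves, and we obtain a cycle of $\Gamma$. To grow them we only ask for values $F^{\pm1}(v)$, and never for $\varphi(v)$. As a result, the positions on the cycle we find are essentially independent and uniform.

In Phase I we multiply $\sigma$ by one such cycle for each cycle of $\sigma$, after which all cycles are long. This can fail, because on a short cycle of $\sigma$ there may be no position at which both trees survive. Up to one extra condition at fixed points, this is the only obstruction to Hamiltonicity. Its probability turns out to be given by a $2\times2$ determinant.

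In Phase II we use a large supply of further cycles of $\Gamma$. Each is a uniformly random cycle of prescribed length, so it has a polynomially small chance of merging all the cycles that it meets. We keep it when this happens and discard it otherwise.

\subsection{Notation}

The digraph $D$ has no loops or parallel arcs, but it may have opposite arcs. It is \emph{$d$-regular} if all in- and out-degrees equal $d$. We write $e(D)$ for its number of arcs, and $N^\pm(v)$ and $d^\pm(v)$ for its neighborhoods and degrees. A \emph{neighbor} is an in- or out-neighbor. Permutations are composed from right to left. Logarithms are natural, $n$ is assumed to be large, and we ignore rounding where it plays no role. Throughout, we set
\[
\lambda=n^{0.001},\qquad L=\lambda^8,\qquad s=n/\lambda^{20},\qquad\theta=\theta^+\theta^-.
\]
We call $D$ \emph{admissible} if all its in- and out-degrees are at most $\lambda$ and $|e(D)-n|\ge n/\lambda$. All error terms are uniform in $D$ and $\sigma$.

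\section{Preliminaries}\label{sec:prelim}

We begin with standard facts on random permutations; see \cite{ABT} and \cite[Lemma 2.1]{DK}.

\begin{lem}\label{lem:perm}
Let $c_\ell$ be the number of $\ell$-cycles of a uniformly random permutation of $n$ points. Then $\E[c_\ell]=1/\ell$ for $\ell\le n$. For fixed $K$, the variables $c_1,\dots,c_K$ converge jointly to independent Poisson variables with these means. If $t\le n$ and $t\to\infty$, then w.h.p.\ $c_1+\dots+c_t=(1+o(1))\log t$.
\end{lem}

We use two tail bounds. The first is Hoeffding's inequality \cite{Hoeffding}, and the second follows from Chernoff's bound.

\begin{lem}\label{lem:tails}
If $S$ is a sum of $z$ independent variables with values in $[0,\lambda]$ and $x>0$, then $\Pr{S\ge\E[S]+x}$ and $\Pr{S\le\E[S]-x}$ are at most $\exp(-2x^2/(z\lambda^2))$. Also, $\Pr{\Bin(z,p)\ge k}\le(ezp/k)^k$ for $k>0$.
\end{lem}

Next we show that the fate of our branching processes is decided early.

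\begin{lem}\label{lem:GW}
Let $(Z_t)_{t\ge0}$ be a Galton--Watson process with $Z_0=1$, offspring at most $\lambda$, mean offspring $\mu$ with $|\mu-1|\ge1/\lambda$, and survival probability $\eta$. Let $t^*$ be the first $t$ with $Z_t=0$ or $Z_t\ge\lambda^5$. Then
\[
\Pr{t^*>\lambda^7}=O(e^{-\lambda/2})\qquad\text{and}\qquad\Pr{t^*\le\lambda^7,\ Z_{t^*}>0}=\eta+O(e^{-\lambda/2}).
\]
\end{lem}

\begin{proof}
Visit the individuals in breadth-first order. After $j$ visits the queue has size $Q_j=1+\sum_{i\le j}(\xi_i-1)$, where the $\xi_i$ are independent offspring numbers. If $\mu<1$, then $\eta=0$, and Lemma \ref{lem:tails} gives $\Pr{Q_j>0}\le e^{-\lambda}$ for $j=\lambda^5/2$. Outside this event there are at most $j$ individuals in total, which proves both statements.

Now let $\mu>1$ and $j=\lambda^7$. If $t^*>j$, then the queue after $j$ visits lies within two generations of index at most $j$, so $Q_j<2\lambda^5$. Since $\E[Q_j]\ge\lambda^6$, this has probability at most $e^{-\lambda^3/2}$. Furthermore, Lemma \ref{lem:tails} gives
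\begin{equation}\label{eq:growth}
\Pr{\xi_1+\dots+\xi_z<\left(1+\tfrac1{2\lambda}\right)z}\le e^{-z/(2\lambda^4)}.
\end{equation}
Hence a process that has reached size $\lambda^5$ dies out with probability at most $\sum_{i\ge0}e^{-\lambda/2-i/4}=O(e^{-\lambda/2})$.
\end{proof}

The last lemma is the counting estimate behind the method of Cooper and Frieze (see \cite{CF,F01}). We include its short proof.

\begin{lem}\label{lem:twocycles}
Let $m\ge2$ and let $\phi\in S_m$ be even. If $\tau$ is a uniformly random $m$-cycle, then $\phi\tau$ is an $m$-cycle with probability at least $1/(m-1)$.
\end{lem}

\begin{proof}
We show by induction that at least $(m-2)!$ cycles $\tau$ work. This is clear for $m=2$. For $m\ge3$, pick $j\notin\{m,\phi^{-1}(m)\}$, which can be done in at least $m-2$ ways. The permutation $\phi'=(m\ \phi(j))\,\phi\,(m\ j)$ is even and fixes $m$. By induction, there are at least $(m-3)!$ cycles $\tau'$ of length $m-1$ fixing $m$ such that $\phi'\tau'$ is an $(m-1)$-cycle. For each of them, both $\tau=(m\ j)\tau'$ and $\phi\tau=(m\ \phi(j))\phi'\tau'$ are $m$-cycles. As $\tau(m)=j$, different choices give different $\tau$.
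\end{proof}

\section{Phase I: Switching along random cycles}\label{sec:phase1}

In this section and the next, $D$ is admissible, $\sigma$ has at most $\lambda$ cycles, and $\varphi$, $F$ and $\Gamma$ are as in Section \ref{sec:overview}. In Section \ref{sec:explore} we describe a single exploration of $\varphi$ which serves both phases. In Section \ref{sec:short} we use it to make all cycles long.

\subsection{Finding paths through uniformly random positions}\label{sec:explore}

We are given a set $A$ of starting positions and a set $B$ of target positions, which may overlap. The following lemma says that each of them is usable independently, with probability $\theta^+$ or $\theta^-$ respectively. Moreover, usable positions can be joined in $\Gamma$ through uniformly random positions.

\begin{lem}[Linking lemma]\label{lem:link}
Condition on the values of $\varphi$ on a set $W$ of at most $\lambda^4$ vertices. Let $A,B\subseteq P$ have size at most $\lambda^{63}$, and suppose that $A$, $\sigma(B)$ and $\varphi(W)$ are pairwise disjoint.

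Form $A^*\subseteq A$ and $B^*\subseteq B$ by keeping each element with probability $\theta^+$ and $\theta^-$ respectively, and let $Y=(Y_1,Y_2,\dots)$ be uniformly random positions, all these choices being independent. Let $(a_i,b_i,m_i)_{i\le r}$ be a list determined by $(A^*,B^*)$, in which the $a_i\in A^*$ are distinct, the $b_i\in B^*$ are distinct, and $m_i\in\{2L,2L+1\}$. Cut consecutive blocks $\mathbf Y_1,\dots,\mathbf Y_r$ of lengths $m_1,\dots,m_r$ from $Y$.

Then $\varphi$ can be coupled with $(A^*,B^*,Y)$ so that w.h.p.:
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} $\Gamma$ has no walk of positive length from $A\setminus A^*$ to $\varphi(W)$, and none from $\varphi(W)$ to $B\setminus B^*$;
\item\label{L2} for each $i\le r$, the sequence $a_i,\mathbf Y_i,b_i$ is a walk in $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
We grow a \emph{forward tree} for each $a\in A$ and a \emph{backward tree} for each $b\in B$. The nodes of these trees are queries. The root queries form generation $0$ and are all made first. They ask for $\varphi^{-1}(a)$ and $\varphi^{-1}(\sigma(b))$ respectively. Every other query belongs to a vertex $v$, and asks for $F^{-1}(v)$ in a forward tree and for $F(v)$ in a backward tree. Such a query reveals an arc of $F$, but not the positions of its ends.

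A vertex is \emph{placed} if it lies in $W$ or has answered a root query. It is \emph{touched} if it is placed or lies on a revealed arc. It is \emph{waiting} if it has a query which has been neither made nor cancelled. It is \emph{marked} if it is touched or has ever been waiting. When a query returns the vertex $u$, we proceed as follows.
\begin{itemize}
\item If neither $u$ nor any neighbor of $u$ was marked before the query, then the query is \emph{clean}. Its children are new queries, one for each vertex of $N^+(u)$ in a forward tree, and one for each vertex of $N^-(u)$ in a backward tree.
\item Otherwise the query has no children, and if $u$ is waiting, then the query of $u$ is cancelled.
\end{itemize}
In particular, waiting vertices are always untouched.

The \emph{location} of a root query is $a$ or $b$, and the location of a query asking for the arc $(x,y)$ of $F$ is $\varphi(x)$. If a clean query has location $p$, then the locations of its children are exactly the out-neighbors of $p$ in $\Gamma$ for a forward tree, and the in-neighbors of $p$ in $\Gamma$ for a backward tree.

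Let $M=\lambda\sqrt n$. In each tree we will query at most $L+3$ generations, with at most $M$ queries in each. Hence the number of queries and the number of marked vertices never exceed $\lambda^{74}\sqrt n\le n^{3/5}$.

\begin{claim}\label{claim:uniform}
Condition on all answers so far. A query belonging to $v$ returns any given vertex $u\ne v$ with probability at most $2/n$, and with probability at least $1/(2n)$ if $u$ is untouched. Moreover, the answer to any query can be coupled with a uniformly random vertex so that, with probability at least $1-n^{-1/3}$, the two agree and the query is clean.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:uniform}]
The bijection $\varphi$ is uniform among those consistent with the answers. Its law is therefore invariant under permuting the $N\ge n-n^{3/5}$ untouched vertices. It follows that $\Pr{F(u)=v}$ and $\Pr{F(v)=u}$ are at most $1/(N-1)$ for each $u\ne v$. Also $\Pr{F(v)=v}\le\lambda/N$, as $\sigma$ has at most $\lambda$ fixed points. So the answer is within total variation distance $O(n^{-2/5})$ of uniform. The same holds for a root query, whose answer is uniform among the unplaced vertices. The lower bound follows since all untouched vertices other than $v$ are equally likely. Finally, at most $(2\lambda+1)n^{3/5}$ vertices are marked or have a marked neighbor.
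\end{proof}

We thus obtain independent uniform vertices $X_1,X_2,\dots$, one for each query, which we extend to an infinite sequence. They are used only in the analysis. Call the $j$th query \emph{bad} unless it is clean and has answer $X_j$. Given the past, each query is bad with probability at most $n^{-1/3}$.

\medskip\noindent\emph{Step 1: deciding which trees survive.}
Grow each tree, one generation at a time, until the newest generation is empty or has size at least $\lambda^5$. Give up if this takes more than $\lambda^7$ generations. This step makes at most $\lambda^{76}$ queries, so w.h.p.\ none is bad. In that case the trees coincide with independent Galton--Watson trees, built from the degrees of the $X_j$ and stopped by the same rule.

Let $\hat A\subseteq A$ and $\hat B\subseteq B$ correspond to the trees which have not died. By Lemma \ref{lem:GW}, the law of $(\hat A,\hat B)$ is within total variation distance $o(1)$ of the law of $(A^*,B^*)$. A forward tree that died without a bad query has explored every position reachable from its root in $\Gamma$, and none of its non-root locations lies in $\varphi(W)$. The same holds for backward trees with directions reversed. So w.h.p.\ \ref{L1} holds for $(\hat A,\hat B)$. If $e(D)<n$, then $\theta^\pm=0$ and we are done. Assume from now on that $e(D)>n$, and form the list $(a_i,b_i,m_i)_{i\le r}$ from $(\hat A,\hat B)$.

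\medskip\noindent\emph{Step 2: joining the trees.}
For each $i$ in turn, we grow the tree of $a_i$ until generation $L$ has been created, then grow the tree of $b_i$ until generation $m_i+1-L$ has been created, and then join the two. Whenever a generation is complete, we cancel all but $M$ of its queries if it has more.

While a tree is idle, queries in other trees may cancel some of its queries. By Claim \ref{claim:uniform}, each is cancelled with probability at most $2n^{-2/5}$. By Markov's inequality and a union bound, w.h.p.\ no tree loses more than half of its waiting vertices during an idle period.

Suppose that we start on a generation with $z$ waiting vertices, where $\lambda^5/2\le z\le M$, and that $\beta$ of its queries turn out to be bad. Each bad query cancels at most one other query. So at least $z-2\beta$ of the next $z$ vertices $X_j$ are answers to clean queries of this generation, and at most $\beta$ children are cancelled. Summing over these $z$ vertices, the next generation has size at least
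\[
\sum_j d^\pm(X_j)-(2\lambda+1)\beta .
\]
By \eqref{eq:growth} and Lemma \ref{lem:tails}, with probability $1-O(e^{-\lambda/4})$ the sum is at least $(1+\frac1{2\lambda})z$ and $\beta\le z/\lambda^3$. The new size is then at least $(1+\frac1{3\lambda})z$. Therefore w.h.p.\ each tree that we grow reaches size $M$ by generation $\lambda^7+\lambda^2\le L$, and it keeps this size while we grow it.

To join the two trees, we make the remaining queries of generation $L$ of the forward tree until one of them returns a waiting vertex of the backward tree. There are at least $M/2$ such queries and each cancels at most one other, so we have at least $M/4$ attempts. By Claim \ref{claim:uniform}, each succeeds with probability at least $M/(2n)$. All of them fail with probability at most $e^{-\lambda^2/8}$.

After a success, a forward query of generation $L$ has the same location as a backward query of generation $m_i+1-L$. The locations along the two branches then form a walk from $a_i$ to $b_i$ in $\Gamma$ with exactly $m_i$ interior positions.

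\medskip\noindent\emph{Step 3: revealing the positions.}
Each interior position is the location of a revealed arc whose two ends were both untouched just before it was revealed. Call these arcs \emph{selected}. Consider the digraph of revealed arcs. Each query belongs to an untouched vertex, so it either starts a new component or adds one vertex to an old one. Hence the selected arcs lie in different components, and each of these components is a directed path with no placed vertex. A query extends a given path with probability at most $2/n$, because only one answer does so. The probability that some path is extended ten times is thus at most $n\,(2n^{-2/5})^{10}=o(1)$. So we may assume that these paths have at most $11$ vertices.

Condition on all the answers, and reveal the locations of the selected arcs one at a time. For a given selected arc, condition even on the positions of all touched vertices outside its component. The component is then mapped to a uniformly random path of $\sigma$ of the same length avoiding those positions. So the location of the arc is uniform on a set which misses at most $11(n^{3/5}+\lambda)$ positions. There are at most $\lambda^{72}$ selected arcs, so their locations are jointly within total variation distance $O(\lambda^{72}n^{-2/5})=o(1)$ of independent uniform positions.

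We have shown that the joint law of $\hat A$, $\hat B$ and the interiors of the walks is within distance $o(1)$ of the joint law of $A^*$, $B^*$ and $\mathbf Y_1,\dots,\mathbf Y_r$. This gives the required coupling.
\end{proof}

\subsection{Eliminating short cycles}\label{sec:short}

On each cycle $C$ of $\sigma$ we choose a \emph{window}. It is all of $C$ if $|C|\le\lambda$, and it consists of $\lambda$ consecutive positions otherwise. Let $R$ be the union of the windows, so that $|R|\le\lambda^2$. Expose the vertices at the positions $R\cup\sigma(R)$, and call their set $W_0$. Let $W_1$ be the set of neighbors of $W_0$ outside $W_0$, and expose $\varphi$ on $W_1$. Then $W=W_0\cup W_1$ has at most $\lambda^4$ vertices. We now know the sets $A_1$ and $B_1$ of out- and in-neighbors of $R$ in $\Gamma$. Independently, we sample a sequence $T$ of $\lambda^{62}$ independent uniform positions, which is kept for Phase II.

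Say that $q\in S\subseteq P$ is \emph{isolated in $S$} if $\sigma^j(q)\notin S$ for all $1\le|j|\le s$. Cycles of $\sigma$ of length at most $s$ cover at most $\lambda s$ positions. Hence, if $|S|\le3\lambda^9$, then
\begin{equation}\label{eq:isolated}
\big|\{q: q\in S\text{ or $q$ is not isolated in }S\cup\{q\}\}\big|\le(2s+1)|S|+\lambda s=O(n/\lambda^{11}).
\end{equation}
By union bounds, w.h.p.\ the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} No two vertices of $W_0$ are neighbors or have a common neighbor.
\item\label{G2} Every position of $\varphi(W_1)$ is isolated in $\varphi(W)$.
\item\label{G3} The positions $t$ and $\sigma(t)$, for $t$ in $T$, are all distinct and avoid $\varphi(W)\cup A_1\cup\sigma(B_1)$.
\end{enumerate}
Here \ref{G2} follows by applying \eqref{eq:isolated} to the positions of $\varphi(W_1)$ one at a time.

By \ref{G1}, both $\sigma(A_1)$ and $B_1$ lie in $\varphi(W_1)$. By \ref{G2} and \ref{G3}, Lemma \ref{lem:link} therefore applies to $A=A_1\cup T$ and $B=B_1\cup T$. We generate $A^*$, $B^*$ and $Y$ using randomness independent of $T$ and of everything exposed so far, whether or not \ref{G1}--\ref{G3} hold.

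\begin{definition}[Open position]
A position $p\in R$ is \emph{open} if there are $a\in A^*$ and $b\in B^*$ with $b\to p\to a$ in $\Gamma$ and $b\ne\sigma(a)$. Let $\mathcal O$ be the event that every window contains an open position, and let $\mathcal O'$ be the event that every cycle of length at most $\lambda$ contains one.
\end{definition}

If $b\to p\to a$ and $b=\sigma(a)$, then $\varphi^{-1}(b)$ is a neighbor of both $\varphi^{-1}(p)$ and $\varphi^{-1}(\sigma(p))$. So under \ref{G1}, the condition $b\ne\sigma(a)$ is automatic unless $\sigma(p)=p$.

It remains to specify the list in Lemma \ref{lem:link}. If $\mathcal O$ fails, the list is empty. Otherwise, for each cycle $C$ of $\sigma$ we pick an open position $p_C$ on $C$, with witnesses $a_C$ and $b_C$, and we list the triple $(a_C,b_C,2L)$. After these we list a triple $(t,t,m)$ for each $t$ in $T$ that lies in $A^*\cap B^*$, with $m$ alternating between $2L$ and $2L+1$. By \ref{G1} and \ref{G3}, the first entries are distinct, and so are the second entries. From now on we work in the coupling given by Lemma \ref{lem:link}.

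We first check that open positions are necessary.

\begin{lem}\label{lem:necessary}
W.h.p., if $D\cup F$ is Hamiltonian, then $\mathcal O'$ holds.
\end{lem}

\begin{proof}
Let $\sigma\tau$ be a Hamilton cycle of $\varphi(D)\cup\sigma$, and let $C$ be a cycle of $\sigma$ with $|C|\le\lambda$. Then $\tau$ moves some $p\in C$. Put $a=\tau(p)$ and $b=\tau^{-1}(p)$. By \eqref{eq:switch}, the cycle of $\tau$ through $p$ is a cycle of $\Gamma$. It contains walks from $a$ to $p$ and from $p$ to $b$, so \ref{L1} gives $a\in A^*$ and $b\in B^*$. If $b=\sigma(a)$, then $\sigma(p)=p$, and so $\sigma\tau$ interchanges $p$ and $b$. This is impossible, and hence $p$ is open.
\end{proof}

When $\mathcal O$ holds, let $\mathbf Y_C$ be the block belonging to $(a_C,b_C,2L)$, and let $\tau_C$ be the cycle $(p_C\ a_C\ \mathbf Y_C\ b_C)$.

\begin{lem}[Short cycle elimination]\label{lem:phase1}
W.h.p., if $\mathcal O$ holds, then the $\tau_C$ are disjoint cycles of $\Gamma$, and $\sigma_1=\sigma\prod_C\tau_C$ has at most $\lambda^{10}$ cycles, each of length at least $s$.
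\end{lem}

\begin{proof}
Add the at most $2\lambda^9$ entries of the blocks $\mathbf Y_C$ to $\varphi(W)$ one at a time. By \eqref{eq:isolated} and \ref{G2}, w.h.p.\ they are all new, and they and the positions of $\varphi(W_1)$ are isolated in the resulting set. By \ref{G1} and the choice of witnesses, the positions $\sigma(a_C)$ and $b_C$ are distinct elements of $\varphi(W_1)$.

It follows that the entries of the $\tau_C$ are all distinct, so by \ref{L2} the $\tau_C$ are disjoint cycles of $\Gamma$. Let $S$ be the set of these entries. It also follows that every $q\in S$ other than the $p_C$ satisfies $\sigma^j(q)\notin S$ for $1\le|j|\le s-1$.

The set $S$ meets every cycle of $\sigma$, and $\sigma_1$ agrees with $\sigma$ outside $S$. So every cycle of $\sigma_1$ contains some $q\in S$, and there are at most $|S|\le\lambda^{10}$ cycles. If $q=p_C$, then the cycle continues through the $s-1$ positions that follow $a_C$ in $\sigma$. Otherwise it contains the $s-1$ positions that precede $q$ in $\sigma$.
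\end{proof}

\section{Phase II: Merging the long cycles}\label{sec:phase2}

Say that a sequence $y_1,\dots,y_m$ of positions \emph{improves} a permutation $\rho$ if the $y_i$ are distinct, they meet at least two cycles of $\rho$, and the union of the cycles they meet is a single cycle of $\rho\,(y_1\ \dots\ y_m)$. The other cycles of $\rho$ are not affected by this multiplication.

\begin{lem}\label{lem:merge}
Suppose that $\rho$ has between $2$ and $\lambda^{10}$ cycles, each of length at least $s$. Then for some $j\in\{2L+1,2L+2\}$, a sequence of $j$ independent uniform positions improves $\rho$ with probability at least $\lambda^{-49}$.
\end{lem}

\begin{proof}
Let $m=2L+1$, let $y_1,\dots,y_{m+1}$ be independent uniform positions, and let $k_j$ be the number of cycles met by $y_1,\dots,y_j$. Let $C_1$ be a longest cycle of $\rho$ and let $C_2$ be another cycle. With probability at least
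\[
\lambda^{-10}\cdot\lambda^{-10}\cdot\lambda^{-20}-(m+1)^2/n\ge\lambda^{-40}/2,
\]
the $y_i$ are distinct, $y_1,y_{m+1}\in C_1$ and $y_2\in C_2$. In this case $k_m=k_{m+1}\ge2$. So for some $j\in\{m,m+1\}$, with probability at least $\lambda^{-40}/4$ the positions $y_1,\dots,y_j$ are distinct, $k_j\ge2$, and $k_j\equiv j\pmod 2$.

Condition on such a set $U=\{y_1,\dots,y_j\}$. Then $\tau=(y_1\ \dots\ y_j)$ is a uniformly random $j$-cycle on $U$. Let $\phi$ be the first-return map of $\rho$ to $U$. It has $k_j$ cycles on $j$ points, so it is even. The first-return map of $\rho\tau$ to $U$ is $\phi\tau$. By Lemma \ref{lem:twocycles}, this is a single cycle with probability at least $1/(3L)$, and then the sequence improves $\rho$.
\end{proof}

\begin{prop}\label{prop:main}
We have $\Pr{D\cup F\text{ is Hamiltonian}}\le\Pr{\mathcal O'}+o(1)$. If $\theta\ge1/\lambda$, then also $\Pr{D\cup F\text{ is Hamiltonian}}\ge\Pr{\mathcal O}-o(1)$.
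\end{prop}

\begin{proof}
The upper bound is Lemma \ref{lem:necessary}. For the lower bound, we show that the probability that $\mathcal O$ holds and the following procedure fails is $o(1)$.

Each $t$ in $T$ is kept in both $A^*$ and $B^*$ with probability $\theta$, independently. So w.h.p.\ at least $2\lambda^{60}$ of them are kept in both. Each such $t$, followed by its block of $Y$, gives a sequence of $2L+1$ or $2L+2$ positions. Conditional on which elements are kept, all entries of these sequences are independent and uniform, and they are independent of $\sigma_1$. From them we form $\lambda^{60}$ pairs, each containing one sequence of each length.

Start with $\rho=\sigma_1$ and go through the pairs. While $\rho$ has more than one cycle, take from the next pair the sequence whose length is given by Lemma \ref{lem:merge}. If it improves $\rho$, multiply $\rho$ on the right by the corresponding cycle. Cycles only ever merge, so by Lemma \ref{lem:phase1} the hypotheses of Lemma \ref{lem:merge} remain valid. Each step succeeds with conditional probability at least $\lambda^{-49}$, and fewer than $\lambda^{10}$ successes are needed. Since w.h.p.\ $\Bin(\lambda^{60},\lambda^{-49})\ge\lambda^{10}$, w.h.p.\ we end with an $n$-cycle.

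The sequences have at most $\lambda^{71}$ entries in total. So w.h.p.\ these entries are distinct and avoid the cycles $\tau_C$. By \ref{L2}, we have then multiplied $\sigma$ by disjoint cycles of $\Gamma$. By \eqref{eq:switch}, the result is a Hamilton cycle of $\varphi(D)\cup\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
By Hall's theorem, $D$ has a spanning $2$-regular subdigraph, so we may assume that $d=2$. Then $D$ is admissible and $\theta^+=\theta^-=1$. By Lemma \ref{lem:perm}, we may condition on a cycle type with at most $\lambda$ cycles. We have $A^*=A$ and $B^*=B$, and $\Gamma$ is $2$-regular. So every position of $R$ is open, and the theorem follows from Proposition \ref{prop:main}.
\end{proof}

\subsection{Computing the probability}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Consider the following experiment. Pick a uniformly random vertex $v$. Keep each element of $N^+(v)$ with probability $\theta^+$ and each element of $N^-(v)$ with probability $\theta^-$, all independently, and call the resulting sets $U^+$ and $U^-$. Let $J^\pm$ be the indicator of $U^\pm\ne\emptyset$. By \eqref{eq:theta}, we have $\Pr{J^\pm=1}=\theta^\pm$, although $J^+$ and $J^-$ need not be independent. Note also that $\kappa$ is exactly the probability that $U^+=U^-=\{w\}$ for some vertex $w$.

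Up to total variation distance $o(1)$, the vertices at the positions $R\cup\sigma(R)$ are independent and uniform. In view of \ref{G1}, the open positions can therefore be described, up to an error of $o(1)$, by running an independent copy of the experiment at each of these positions. A position $p\in R$ with $\sigma(p)\ne p$ is open if and only if $J^+_p=J^-_{\sigma(p)}=1$. A fixed point $p$ is open if and only if $J^+_p=J^-_p=1$ and the sets $U_p^+$ and $U_p^-$ are not the same singleton.

In this description, let $q_\ell$ be the probability that the window of an $\ell$-cycle has no open position. Then
\begin{equation}\label{eq:product}
\Pr{\mathcal O}=\prod_C(1-q_{|C|})+o(1),\qquad\Pr{\mathcal O'}=\prod_{|C|\le\lambda}(1-q_{|C|})+o(1).
\end{equation}
Looking at every second position of a window gives
\begin{equation}\label{eq:decay}
q_\ell\le(1-\theta)^{\lfloor\min(\ell,\lambda)/2\rfloor}.
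\end{equation}
Define a matrix $H=(H_{ij})_{i,j\in\{0,1\}}$ by $H_{ij}=\Pr{J^+=j\text{ and }iJ^-=0}$. Summing over the values of $J^+$ around a cycle, we obtain
\[
q_1=\tr H+\kappa\qquad\text{and}\qquad q_\ell=\tr H^\ell\quad\text{for }2\le\ell\le\lambda.
\]
Since $H_{00}=1-\theta^+$, $H_{01}=\theta^+$ and $H_{10}+H_{11}=1-\theta^-$, we have
\[
\det(I-H)=\theta^+(1-H_{11})-\theta^+H_{10}=\theta,
\]
whatever the correlation between $J^+$ and $J^-$.

It suffices to prove the theorem along sequences of digraphs for which $H$ and $\kappa$ converge, say to $H_*$ and $\kappa_*$. Then $\theta\to\theta_*=\det(I-H_*)$. The matrix $H_*$ is substochastic, so $\exp(-\sum_\ell z^\ell\tr H_*^\ell/\ell)=\det(I-zH_*)$ for $0\le z<1$. Letting $z\to1$, we see that
\[
f_K:=\exp\Big(-\kappa_*-\sum_{\ell\le K}\frac{\tr H_*^\ell}{\ell}\Big)\longrightarrow\theta_*e^{-\kappa_*}\qquad\text{as }K\to\infty.
\]

Now we average over the cycle type of a uniformly random permutation, which w.h.p.\ has at most $\lambda$ cycles. For fixed $K$, Lemma \ref{lem:perm} gives $\E\big[\prod_{\ell\le K}(1-q_\ell)^{c_\ell}\big]\to f_K$. By \eqref{eq:product} and Proposition \ref{prop:main}, the probability of Hamiltonicity is at most $f_K+o(1)$. This proves the upper bound, and it finishes the proof if $\theta_*=0$.

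If $\theta_*>0$, then the same two results show that the probability is at least $f_K-\sum_{K<\ell\le n}q_\ell/\ell-o(1)$. By \eqref{eq:decay}, the sum is at most $\sum_{\ell>K}(1-\theta_*/2)^{\lfloor\ell/2\rfloor}+o(1)$. Letting $K\to\infty$ gives the lower bound.
\end{proof}

\section{The minimum semidegree threshold}\label{sec:semidegree}

At these degrees, cycles of length two in $\Gamma$ are enough. Multiplying by one of them is the patching operation of Karp \cite{Karp}. As in \cite{DK}, we distinguish between cycles of $\sigma$ that are shorter and longer than about $\sqrt n$.

\begin{proof}[Proof of Theorem \ref{thm:semidegree}]
Let $\delta=(1+\eps)\sqrt{n\log n/2}$ and $\delta'=\delta-n^{1/4}$. Call a cycle \emph{short} if its length is less than $\sqrt n\log^2n$, and \emph{long} otherwise. By Lemma \ref{lem:perm}, we may fix $\sigma$ with at most $2\log n$ cycles, of which $k\le\frac{1+\eps}2\log n$ are short. Let $C_1$ be a longest cycle.

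Write $x_p=\varphi^{-1}(p)$ and $y_p=\varphi^{-1}(\sigma(p))$. Call distinct positions $p$ and $q$ \emph{partners} if $p\to q\to p$ in $\Gamma$, that is, if $y_q\in N^+(x_p)$ and $x_q\in N^-(y_p)$. Choose one \emph{root} position on each short cycle, and $\sqrt n\log n$ roots on each long cycle other than $C_1$. Expose $x_p$ and $y_p$ for all roots $p$. The set $W$ of exposed vertices is a uniformly random set of size $O(\sqrt n\log^2n)$. W.h.p.\ the following hold.
\begin{enumerate}[label=(\alph*)]
\item Every vertex has more than $\delta'$ in-neighbors and more than $\delta'$ out-neighbors outside $W$.
\item For each long cycle $C\ne C_1$, every vertex has an in-neighbor $x_p$ with $p$ a root of $C$.
\end{enumerate}
Indeed, a given set of $\delta$ vertices contains at least $n^{1/4}$ vertices of $W$ with probability at most $(e\delta|W|/n^{5/4})^{n^{1/4}}=n^{-\omega(1)}$. It misses the vertices $x_p$ of a given long cycle $C\ne C_1$ with probability at most $e^{-\delta\log n/\sqrt n}=n^{-\omega(1)}$. We condition on an outcome satisfying (a) and (b), and set $N=n-|W|$.

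\begin{claim}\label{claim:long}
W.h.p., for each long cycle $C\ne C_1$, at least $2\log n$ positions of $C_1$ are partners of some root of $C$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:long}]
For each vertex $y\notin W$, pick a root $p$ of $C$ with $y\in N^+(x_p)$, and a set $S(y)\subseteq N^-(y_p)\setminus(W\cup\{y\})$ of size $\delta'$. Take $n^{3/4}$ positions $q\in C_1$ for which the pairs $\{q,\sigma(q)\}$ are disjoint. Let $X$ count those with $x_q\in S(y_q)$; each of them is a partner of a root of $C$. Each of these events has probability $\delta'/(N-1)$, and any two hold together with probability at most $\delta'^2/((N-2)(N-3))$. So $\E[X]\ge n^{1/4}$ and $\mathrm{Var}[X]\le\E[X]+O(\E[X]^2/n)$. By Chebyshev's inequality, $X<2\log n$ with probability $O(n^{-1/4})$.
\end{proof}

\begin{claim}\label{claim:short}
W.h.p., the root of each short cycle has at least $k$ partners which lie on long cycles and are not roots.
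\end{claim}

\begin{proof}[Proof of Claim \ref{claim:short}]
Let $p$ be such a root, and fix sets $S^+\subseteq N^+(x_p)\setminus W$ and $S^-\subseteq N^-(y_p)\setminus W$ of size $\delta'$. There are $n-O(\sqrt n\log^3n)$ positions $q$ on long cycles with $q,\sigma(q)\notin\varphi(W)$. Let $X$ count those with $y_q\in S^+$ and $x_q\in S^-$, and put $\mu=\delta^2/n=\frac12(1+\eps)^2\log n$.

We estimate the $j$th factorial moment of $X$ for $j\le4$. The $j$-tuples of positions whose arcs $(q,\sigma(q))$ are vertex-disjoint contribute $(1+O(n^{-1/5}))\mu^j$. For any other tuple, these arcs form $c<j$ paths on $j+c$ positions, all of which must receive vertices of $S^+\cup S^-$. For each $c$, such tuples contribute $O(n^c(\delta/n)^{j+c})=O(n^{-1/3})$.

So the first four factorial moments of $X$ agree with those of a Poisson variable of mean $\mu$, up to an additive error of $O(n^{-1/6})$. Consequently $\E[(X-\mu)^4]=3\mu^2+\mu+o(1)$. As $k\le\mu/(1+\eps)$, Markov's inequality gives $\Pr{X<k}=O(\log^{-2}n)$. A union bound over the short cycles completes the proof.
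\end{proof}

Using Claim \ref{claim:short}, greedily give the roots of the short cycles distinct non-root partners on long cycles. Then, using Claim \ref{claim:long}, pick for each long cycle $C\ne C_1$ a root of $C$ together with a partner on $C_1$ that has not been used yet. This gives disjoint transpositions, each a cycle of $\Gamma$, which form a spanning tree on the set of cycles of $\sigma$. When we multiply $\sigma$ by them in turn, each one merges two cycles. By \eqref{eq:switch}, the result is a Hamilton cycle of $\varphi(D)\cup\sigma$.
\end{proof}

\section{Concluding remarks}

The proof of Theorem \ref{thm:regular} applies whenever $F$ is a uniformly random permutation of a fixed cycle type with at most $n^{0.001}$ cycles. We have not optimized this exponent, nor those in Theorem \ref{thm:formula}.

Our results leave open what happens very close to average degree $1$. Let $g(n)$ be such that every bounded degree oriented graph with $\delta^0(D)\ge1$ and at least $n+g(n)$ arcs becomes Hamiltonian w.h.p.\ after adding a random permutation. By Theorem \ref{thm:formula} we can take $g(n)=n^{0.999}$, and by \cite{Cooper} we cannot take $g(n)=0$. How small can $g(n)$ be?

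\end{document}
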